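# Vectors in a Box, up to a Polynomial Factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau(d)$ be the largest length of a sequence of vectors in $[-1,1]^d$ whose sum lies in $[-1,1]^d$, while no proper subsequence with at least two terms has its sum there. Buchin, Matoušek, Moser, and Pálvölgyi proved $\tau(d)<4(2d)^d$, and the recent Euclidean Steinitz theorem improves this to $(Cd)^{d/2}$. We remove the remaining exponential factor and show that $\tau(d)\le d^{d/2+O(1)}$.

This is best possible up to the constant in the exponent: a construction with Gauss sums gives $\tau(d)=\Omega(d^{d/2-1})$ whenever $d-1$ is prime. It follows that $\tau(d)^{1/d}/\sqrt d\to1$ as $d\to\infty$ through all integers.

## 1 Introduction

We refer to $[-1,1]^d$ as *the box*. A sequence $v_1,\dots,v_t$ of $t\ge2$ vectors in the box is *minimal* if

1. its sum belongs to the box, and
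2. $\sum_{i\in S}v_i$ does not belong to the box whenever $2\le|S|<t$.

The maximum length $\tau(d)$ of a minimal sequence was first studied by Dash, Fukasawa, and Günlük [7]. Buchin, Matoušek, Moser, and Pálvölgyi [5] derived $\tau(d)<4(2d)^d$ from the Steinitz lemma. Using matrices of Alon and Vũ [1], they also proved $\tau(d)\ge(cd)^{d/2}$ for powers of $2$, and they conjectured that the true order is roughly $d^{d/2}$.

Later work on the Steinitz problem confirms this in a rough sense. Combined with the pigeonhole argument of [5], Banaszczyk's rearrangement theorem [3] gives $\tau(d)\le(Cd\log d)^{d/2}$, and the Euclidean Steinitz theorem of [13] gives $\tau(d)\le(Cd)^{d/2}$.

For minimal zero-sum sequences of integer vectors, the latter deduction appears in Kuhlmann, Oertel, and Wengiel [10]. They also show that the longest such sequence over $\{-1,0,1\}^d$ has length between $2^{-o(d)}d^{d/2}$ and $O(3^{d/2}d^{(d+1)/2})$. The variant of $\tau(d)$ for $\pm1$ vectors is treated by Han [9].

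These upper bounds exceed $d^{d/2}$ by at least an exponential factor. We show that a polynomial factor suffices, for arbitrary real vectors.

**Theorem 1.1.** *There is a constant $C$ such that $\tau(d)\le d^{d/2+C}$ for all $d\ge2$.*

The proof is in Section 2. Instead of confining all partial sums to a small body, we make many of them visit a single unit cube.

In Section 3 we prove a matching lower bound.

**Theorem 1.2.** *If $d-1$ is prime, then $\tau(d)\ge\frac1{13}\,d^{d/2-1}$. For general $d$ we have $\tau(d)\ge d^{d/2-O(d^{0.525})}$.*

**Corollary 1.3.** *We have $\tau(d)=((1+o(1))d)^{d/2}$. If $d-1$ is prime, then $\tau(d)=d^{d/2+O(1)}$.*

**The IP connection.** For an integer program with $m$ equations, the linear program of Dash et al. [7] needs only subadditivity constraints with at most $\tau(m)$ terms; see [5]. By Theorem 1.1, $m^{m/2+O(1)}$ terms are enough.

## 2 The Upper Bound

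Throughout this section $d$ is sufficiently large, implicit constants are absolute, and $|\cdot|$ is the Euclidean norm.

**Systems and schedules.** A *system* $V$ in a subspace $E\subseteq\mathbb R^d$ is a sequence $v_1,\dots,v_n\in E$ with $|v_i|\le1$ and $n\le d^{2d}$. We write $r=\dim E$.

A *schedule* assigns a time $s_i\in(0,\infty]$ to each $v_i$, so that every interval of length $\ell$ contains at most $d^2(1+n\ell)$ of the times. Time $\infty$ means that the vector is never used. The *path* of the schedule is
$$p(s)=\sum_{i:\,s_i\le s}v_i-s\sum_{i=1}^n v_i .$$
For a bounded Borel function $f\ge0$ on $\mathbb R^d$, let
$$T(V,f)=\sup\int_0^1 f(p(s)-y)\,ds,$$
where the supremum is over all schedules and all *targets* $y\in\mathbb R^d$. Finally, let $Q=d^{-1/2}[-\frac12,\frac12]^d$.

**Theorem 2.1.** *Every system satisfies $T(V,1_Q)\ge d^{-d/2-O(1)}$.*

**Proof of Theorem 1.1.** Take a minimal sequence of length $n-1\ge5$ in dimension $d-1$, and append the negative of its sum. We obtain vectors $u_1,\dots,u_n$ with sum zero, and $n\le d^{2d}$ by [5]. No $S$ with $2\le|S|\le n-2$ has its sum in the box, since either $S$ or its complement avoids $u_n$.

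Consider the system $v_i=(u_i,1)/\sqrt d$. Suppose that a path lies in $y+Q$ at times $s<s'$, and let $S=\{i:s<s_i\le s'\}$. Then $\sum_{i\in S}u_i$ lies in the box, and $|S|$ differs from $(s'-s)n$ by at most $1$. Hence $s'-s\notin[3/n,1/2]$.

So the path spends time at most $3/n$ in $y+Q$ during each half of $[0,1]$. Theorem 2.1 now gives $n\le d^{d/2+O(1)}$. Bounded values of $d$ are covered by [5]. ∎

### 2.1 Tools

We call a random vector $X$ *subgaussian* if $\sup_{|u|=1}\|\langle X,u\rangle\|_{\psi_2}=O(1)$. Here $\|Z\|_{\psi_2}=\inf\{t>0:\mathbb E e^{Z^2/t^2}\le2\}$, which is a norm. The projection of such an $X$ to a fixed $k$-dimensional subspace has mean square length $O(k)$, and a fixed coordinate exceeds $d$ in absolute value with probability $e^{-\Omega(d^2)}$.

We use the following known results.

- *Steinitz lemma* [8]. Vectors of norm at most $1$ in $\mathbb R^d$ with sum zero can be ordered so that all partial sums have norm at most $d$.
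- *Beck and Fiala* [4]. If $\|x_i\|_1\le1$ for all $i$, there are signs with $\|\sum\pm x_i\|_\infty\le2$.
- *Kulkarni, Reis, and Rothvoss* [11]. If $|x_i|\le1$ for all $i$, in any dimension, there are random signs for which every partial sum $\sum_{i\le j}\pm x_i$ is subgaussian, with constant $10$.
- *Vaaler* [15]. Every section of $[-\frac12,\frac12]^m$ by a $k$-dimensional linear subspace has $k$-volume at least $1$.

The next lemma combines [11] with the binary rounding of Lovász, Spencer, and Vesztergombi [12] and with Chobanyan's rearrangement [6].

**Lemma 2.2.** *Let $x_1,\dots,x_t$ be vectors of length $O(1)$, in any dimension, with mean $\bar x$.*

*(a) For any reals $a_i$ there are random integers $k_i\in\{\lfloor a_i\rfloor,\lceil a_i\rceil\}$ such that every sum $\sum_{i\le j}(k_i-a_i)x_i$ is subgaussian.*

*(b) There is a random ordering in which every partial sum of the vectors $x_i-\bar x$ is subgaussian.*

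**Proof.** (a) Truncate the fractional parts to finitely many binary digits, with total error $O(1)$. Then remove the digits, starting from the last. If $a_i$ has a $1$ in place $b$, change it by $\pm2^{-b}$, using the signs of [11]. The errors form a geometric series.

(b) We may assume $\bar x=0$. Given an ordering with partial sums $S_i$, take signs from [11], with signed partial sums $S_i'$. List the terms with sign $+$ in their order, followed by the terms with sign $-$ in reverse order. The new partial sum ending at $x_i$ is $(S_i+S_i')/2$ or $x_i-(S_i-S_i')/2$.

Thus, if the partial sum at a uniformly random position had subgaussian constant $\beta$, it now has constant at most $\beta/2+O(1)$. Repetition brings the constant down to $O(1)$. Finally, apply a uniformly random cyclic shift. Each partial sum becomes a difference of two old ones, each at a uniformly random position. ∎

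From now on we fix
$$\rho=d^{-10},\qquad \eta=d^{-1/50},\qquad\delta=10^{-5}.$$

**Lemma 2.3.** *Suppose that some vectors of a system $V$ are divided into classes of diameter at most $\rho$ whose sizes are powers of $2$. Let $\bar V$ arise by replacing each of them by the mean of its class. For every schedule of $\bar V$ there is a schedule of $V$ such that the two paths always differ by $O(d\rho\log^3n)$.*

**Proof.** List $\bar V$ in the order of time, so that every class owns a set of positions in the list. Split each class of size greater than $1$ into two halves, with means $w+u$ and $w-u$, where $|u|\le\rho$. Pair up its positions, and give one position of every pair to each half. This is a choice of one sign per pair.

For each dyadic interval of positions, the change of its sum is linear in the signs. The coefficients of one sign, over all intervals and coordinates, have $\ell_1$-norm $O(\sqrt d\,\rho\log n)$. By the Beck–Fiala theorem, we can make each dyadic sum change by $O(d\rho\log n)$ in length. Each partial sum then changes by $O(d\rho\log^2n)$. After at most $\log_2n$ such rounds all classes are singletons. ∎

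Let $W$ be a possibly random matrix with $d$ rows, and let $\xi$ be an independent vector with independent coordinates uniform in $[-\frac12,\frac12]$. We put
$$f_W(x)=\mathbb E f(x+W\xi),\qquad f^+(x)=\sup_{|z|<d^{-3}}f(x+z).$$
Note that $(f^+)_W\ge(f_W)^+$.

**Lemma 2.4.** *Let $W$ have at most $d+O(\log d)$ columns, all of length at most $1$. If $|W^Tx|\le\beta|x|$ on a subspace of dimension $k\ge0$, then*
$$\Pr\big[W\xi\in(1-\tfrac1d)Q\big]\ge d^{-d/2-O(1)}\big(e(\beta^2+\tfrac1d)\big)^{-k/2}.$$

**Proof.** Let $a=(1-1/d)/\sqrt d$. By Vaaler's theorem for the graph of $W/a$, the probability is at least $a^d\det(a^2I+WW^T)^{-1/2}$. This matrix has trace at most $d+O(\log d)$, and $k$ of its eigenvalues are at most $\beta^2+1/d$. Bound each other eigenvalue $\lambda$ by $e^{\lambda-1}$. ∎

### 2.2 The Recursion

A system is *long* if $r\ge\log d$ and $n\ge d^{r/4}$. In that case $n$ exceeds every fixed power of $d$. A system is *clustered* if all but at most $n^{1-\delta}$ of its vectors can be divided into at most $n^{1/5}$ classes of diameter at most $\rho$.

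The main step shortens a long clustered system while losing only a constant factor. It pays for each dimension it removes with one column of a matrix $W$.

**Proposition 2.5.** *Let $V$ be long and clustered. Then there are*

- *a system $V'$ of at most $n^{1-\delta/2}$ vectors in a subspace of $E$, of some codimension $k$, and*
- *a random matrix $W$ with at most $k+O(1)$ columns, which have length at most $1$ and lie in a fixed subspace of dimension $k+O(1)$,*

*such that $T(V,f^+)=\Omega(T(V',f_W))$ for every $f$.*

The following estimates end the recursion.

**Proposition 2.6.** *For every system $V$ and every $f$ the following hold.*

*(a) $T(V,f^+)\ge d^{-3}f(0)/(n+1)$.*

*(b) $T(V,f)\ge2^{-O(r)}f_W(0)$, where the columns of $W$ form an orthonormal basis of $E$.*

*(c) If $V$ is long and not clustered, then $T(V,f)\ge n^{-4\delta}f_W(0)$ for a matrix $W$ with $r$ orthogonal columns in $E$. Of these, $k$ have length $\eta$ and the rest have length $1$, where $d^k\ge n^{1/110}$.*

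**Proof of Theorem 2.1.** Start with $E=\mathbb R^d$ and apply Proposition 2.5 as long as possible. Each round multiplies $\log n$ by at most $1-\delta/2$, so there are $h=O(\log d)$ rounds.

Let $V^*$ be the final system, with parameters $n,r$. Let $W^*$ be the concatenation of independent copies of the $h$ random matrices. It has at most $d-r+O(\log d)$ columns, and they lie in a fixed subspace $H^*$ of dimension at most $d-r+O(\log d)$.

Let $f$ be the indicator function of $(1-1/d)Q$. Applying the operation $+$ to $f$ a total of $h+1$ times leaves it below $1_Q$. Therefore
$$T(V,1_Q)\ge d^{-O(1)}\,T\big(V^*,(f_{W^*})^+\big).$$
We bound the right-hand side using Proposition 2.6 and Lemma 2.4. Let $C_1$ be a sufficiently large constant.

If $r\le C_1\log d$, we use (b), which costs $d^{O(1)}$. Lemma 2.4 for the matrix $(W^*,W)$, with $k=0$, finishes the proof.

If $r>C_1\log d$ and $n<d^{r/4}$, we use (a). The map $(W^*)^T$ vanishes on a subspace of dimension at least $3r/4$. So Lemma 2.4 gains a factor $(d/e)^{3r/8}\ge n+1$.

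Otherwise $V^*$ is long and not clustered, and we use (c). Here $k\ge r/440$. The span of the $k$ short columns thus meets $(H^*)^\perp$ in dimension at least $k/2$. Lemma 2.4 for $(W^*,W)$, with $\beta=\eta$, gains a factor
$$(2e\eta^2)^{-k/4}\ge d^{k/200}\ge n^{1/22000}\ge n^{4\delta}.\qquad∎$$

### 2.3 Proof of Proposition 2.6

For (a), use no vectors at all. Then $|p(s)|<d^{-3}$ for $s\le d^{-3}/(n+1)$.

For (b) and (c) we make an observation. Let the columns of $W$ form a basis of $E$, and suppose that $|W^{-1}p(s)|=O(\sqrt r)$ on a set of times of measure $\alpha$. Choose $y\in E$ so that $W^{-1}y$ is uniform in a centered ball of radius $O(\sqrt r)$, large enough to contain the unit cubes centered at these points $W^{-1}p(s)$. The ball has volume $2^{O(r)}$, and so
$$T(V,f)\ge\alpha\,2^{-O(r)}f_W(0).\tag{1}$$

For (b), order the vectors by Lemma 2.2(b) and use them at the times $i/n$. Then $\mathbb E|p(s)|^2=O(r)$ for all $s\in[0,1]$, so (1) applies with $\alpha=1/2$. The case $r=0$ is trivial. It remains to prove (c).

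**Finding short differences.** Divide the unit ball of $E$ into at most $(5/\eta)^r\le n^{1/10}$ cells of diameter at most $\eta$. Let $M=n^{1-2\delta}$.

We greedily form disjoint pairs of vectors of $V$, writing $\Sigma=\sum u_iu_i^T$, where the $u_i$ are the differences of the pairs formed so far. We pair two unpaired vectors of the same cell whenever their difference $u$ satisfies
$$u^T(MI+\Sigma)^{-1}u\ge\rho^2/(8M).$$
This multiplies $\det(MI+\Sigma)$ by at least $1+\rho^2/(8M)$. Hence the process stops with $q=O(Md\rho^{-2}\log n)$ pairs. In particular, $q\le d^{23}M$ and $2q\le n^{1-\delta}$.

Let $K$ be spanned by the eigenvectors of the final $\Sigma$ with eigenvalue at least $M$, and let $k=\dim K$. The difference of two unpaired vectors of one cell lies within $\rho/2$ of $K$. Subdividing the cells according to the projection $P_K$ on $K$, we divide the unpaired vectors into at most $n^{1/10}(9/\rho)^k\le n^{1/10}d^{11k}$ classes of diameter at most $\rho$.

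Since $V$ is not clustered, $d^k\ge n^{1/110}$. In particular $k\ge1$, so $q\ge M$. Let $W$ consist of an orthonormal basis of $K$ scaled by $\eta$, and an orthonormal basis of $E\cap K^\perp$.

**Steering with the differences.** Write the pairs as $x_i\pm u_i/2$. Order them by applying Lemma 2.2(b) to the vectors $(x_i,u_iu_i^T)$, and order the unpaired vectors by the same lemma. Cut the list of pairs into $\lfloor q/L\rfloor$ blocks of length $L=d^{30}$, and let $t_j=(j-\frac12)L/q$.

By time $t_j$ we will have used all pairs of the blocks before the $j$th, one vector from each pair of the $j$th block, and the first $\lfloor t_j(n-2q)\rfloor$ unpaired vectors. Let $\varepsilon_j$ be the value $p(t_j)$ would have if the pairs of block $j$ contributed their midpoints $x_i$. Let $\Sigma_j$ be the sum of $u_iu_i^T$ over block $j$. By Markov's inequality, we can fix the orderings so that at least half of the blocks satisfy
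$$|\varepsilon_j|=O(\sqrt r),\qquad\|\Sigma_j-(L/q)\Sigma\|=O(r).$$

For such a block let $z=-(q/L)\Sigma^{-1}P_K\varepsilon_j$, with the inverse taken on $K$. Then $|z|\le d^{-6}$, and the sum of $\langle z,u_i\rangle u_i$ over the block is $\Sigma_jz=-P_K\varepsilon_j+O(\eta)$.

By Lemma 2.2(a), we can round the coefficients $\frac12+\langle z,u_i\rangle$ of the $u_i$ to $k_i\in\{0,1\}$ with total error $O(\eta\sqrt r)$. We select the vectors $x_i+(k_i-\frac12)u_i$. Then
$$p(t_j)=\varepsilon_j-P_K\varepsilon_j+O(\eta\sqrt r),$$
and so $|W^{-1}p(t_j)|=O(\sqrt r)$. In the other blocks we select arbitrarily.

The $O(Ln/q)$ new vectors needed by time $t_j$ are spread evenly over $(t_j-\frac{L}{2q},t_j]$. This defines a schedule. Its path moves by at most $\eta$ during $[t_j,t_j+\eta/n]$. Thus (1) applies with $\alpha=\frac12\lfloor q/L\rfloor\eta/n\ge n^{-3\delta}$. Since $V$ is long, the factor $2^{-O(r)}$ is at least $n^{-\delta}$. ∎

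### 2.4 Proof of Proposition 2.5

We will cut time into short slots. In a typical slot, the drift $-s\sum v_i$ is compensated by a nearly independent set of frequent vectors, which keeps the path in a parallelepiped. The directions in which a slot cannot move far are left to $V'$. We choose the slot length so that only $O(1)$ directions are borderline.

A vector is *negligible* if its length is $O(d^{-4})$, and $\approx$ denotes equality up to a negligible vector.

**Step 1: Types.** Split every class according to the binary expansion of its size. Call a vector *exceptional* if it lies in no class, or if its new class has fewer than $d^2$ elements. There are at most $2n^{1-\delta}$ exceptional vectors, and $m\le n^{1/4}$ classes remain.

By Lemma 2.3, at the price of a negligible change of the final path, we may assume that class $c$ consists of $n_c\ge d^2$ copies of one vector $w_c$. We call $c$ a *type*, and write $\mathbf n=(n_c)$.

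**Step 2: The slot length.** Let $\sigma_l=4\lceil n^{1-\delta}\rceil d^{100l}$. Since $V$ is long, there are $\Omega(r)$ values $l\ge1$ with $\sigma_l\le n^{1-\delta/2}$.

We define random nonnegative vectors $X^1,X^2,\dots$, each with mean $\mathbf n$. Let $X^1$ be a random vertex, with this mean, of the polytope
$$\Big\{x\ge0:\ \sum x_c=\sum n_c,\ \ \sum x_cw_c=\sum n_cw_c\Big\}.$$
Its support has at most $r+1$ elements.

Given $X^l$, consider the matrix with columns $X^l_cw_c$, $c\in\operatorname{supp}X^l$. Let $\mu_l$ be the number of its singular values that are at most $\sigma_l$; we always count one singular value per column. The corresponding right singular vectors span a subspace of dimension $\mu_l$. Let $a$ be a vertex of its intersection with the cube $\|a\|_\infty\le1$, so that at least $\mu_l$ coordinates of $a$ are $\pm1$. Set $X^{l+1}_c=(1\pm a_c)X^l_c$, with a single fair random sign.

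This step shrinks the support by at least $\mu_l/2$ on average, and it changes $\sum X_c^lw_c$ by at most $\sqrt{r+1}\,\sigma_l$. Hence
$$\sum_l\mathbb E\mu_l\le2(r+1),\qquad\Big|\sum_c(X^l_c-n_c)w_c\Big|\le d\sigma_{l-1}.\tag{2}$$

Let $Z=\sum n_c[-w_c,w_c]$. By John's theorem there is a possibly degenerate ellipsoid $\mathcal E$ with $\mathcal E\subseteq Z\subseteq\sqrt d\,\mathcal E$. By averaging, we can fix $l\ge1$ with $\sigma_l\le n^{1-\delta/2}$ such that $\mathbb E\mu_l=O(1)$ and only $O(1)$ semi-axes of $\mathcal E$ have length in $(\sigma_{l-1},\sigma_l]$. The slots will have length $1/N$, where
$$N=d^{50}\sigma_{l-1}=d^{-50}\sigma_l .$$
Note that $4\mid N$ and $n^{1-\delta}\le N\le d^{-50}n$.

Let $F$ and $H$ be spanned by the semi-axes longer than $\sigma_l$ and $\sigma_{l-1}$, respectively. Put $k=\dim F$, so that $\dim H=k+O(1)$. Let $\bar w_c$ be the orthogonal projection of $w_c$ on $H$. From $Z\subseteq\sqrt d\,\mathcal E$ we get
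$$\sum_c n_c|w_c-\bar w_c|\le d^{3/2}\sigma_{l-1}.\tag{3}$$

We now also declare exceptional all vectors of the types with $|w_c-\bar w_c|>\rho$. By (3), the total number of exceptional vectors is $n'\le d^{-38}N$. From here on, $c$ ranges over the remaining types, and $\mathbf n$ is restricted to them. Let $X$ be the restriction of $X^l$, and let $b=\sum n_cw_c$.

Take an orthonormal basis of $F$. Its vectors, multiplied by $\sigma_l$, lie in $Z$. Express them accordingly, omit the exceptional terms, and extend linearly. This gives linear forms $t_c$ on $F$ such that, with $\phi(y)=\sum t_c(y)n_cw_c$,
$$|t_c(y)|\le d^{-49}|y|/N,\qquad|\phi(y)-y|\le d^{-87}|y|.\tag{4}$$
We let $V'$ consist of the orthogonal projections of the exceptional vectors on $E\cap\phi(F)^\perp$. This subspace has codimension $k$ in $E$, and $n'\le n^{1-\delta/2}$.

**Step 3: A list of plans.** Let $U$ be a random vertex, with mean $\mathbf n$, of the polytope given by $U\ge0$ and
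$$\sum U_c=\sum n_c,\qquad\sum U_cw_c=b,\qquad\sum t_c(y)U_cw_c=\phi(y)\quad(y\in F).$$
Its support has at most $2d^2$ elements. We call a pair $(X,U)$ a *plan*. By (2), (3), and Markov's inequality, with probability at least $1/2$ the plan is *good*, in the following sense.

- **(G1)** We have $\sum X_c=O(n)$, and the matrix with columns $X_cw_c$, $c\in\operatorname{supp}X$, has only $O(1)$ singular values that are at most $d^{50}N$.
- **(G2)** $|\sum X_cw_c-b|\le d^{-30}N$.
- **(G3)** $\sum(X_c+U_c)|w_c-\bar w_c|\le d^{-30}N$.

For (G1), note that deleting columns cannot increase the number of small singular values. For (G2), the deleted types contribute at most $2n'$ in expectation.

By Carathéodory's theorem, some $2m+1$ good plans, with nonnegative weights summing to $1/2$, have weighted sum at most $(\mathbf n,\mathbf n)$ coordinatewise. Round the weights down to multiples of $1/N$. We obtain a list of between $N/3$ and $N/2$ good plans, with sum at most $(N\mathbf n,N\mathbf n)$.

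Complete the list to length $N$ with copies of one nonnegative *filler* plan, chosen so that the sum becomes exactly $(N\mathbf n,N\mathbf n)$. By linearity, every plan of the list satisfies (G2), $\sum U_cw_c=b$, and $\sum(X_c+U_c)=O(n)$.

By the Steinitz lemma, we can order the list cyclically so that the sum of the vectors $(\sum X_cw_c-b)/N$ over any consecutive plans is negligible.

**Step 4: The matrix of a good plan.** Let $I=\operatorname{supp}X$. Among the vectors $U_c\bar w_c$, choose a basis of their span of maximum volume, and let $B$ be its index set. By Cramer's rule, each of these vectors has coordinates in $[-1,1]$ with respect to that basis.

We treat $I$ and $B$ as disjoint index sets, even if a type occurs in both. The *budget* $\kappa_c$ is $X_c/(8N)$ for $c\in I$ and $U_c/(8N)$ for $c\in B$. An index is *scarce* if $\kappa_c<d^2$, and *ample* otherwise. We have the following two facts.

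(i) Every $y\in F$ is within $d^{-87}|y|$ of a sum $\sum_{c\in B}\alpha_c\bar w_c$ with $|\alpha_c|\le d^{-45}|y|\kappa_c$. To see this, expand $\sum t_c(y)U_c\bar w_c$ in the basis and use (4).

(ii) There is a subspace $S\subseteq H$ with $\dim S\ge|I|-O(1)$ such that every $y\in S$ equals $\sum_{c\in I}\alpha_c\bar w_c$ with $|\alpha_c|\le d^{-45}|y|\kappa_c$. Indeed, by (G1) and (G3), all but $O(1)$ singular values of the matrix $(\kappa_c\bar w_c)_{c\in I}$ exceed $d^{45}$. Let $S$ be spanned by their left singular vectors.

Only $O(1)$ indices are scarce. For $I$, this holds because the scarce columns of the matrix in (ii) form a submatrix of norm at most $d^3$. As for $B$, it has at most $\dim H$ elements, and at least $k$ of them are ample. Otherwise a unit vector of $F$ orthogonal to all ample $\bar w_c$, $c\in B$, would contradict (i).

Next, project the ample vectors $\bar w_c$, $c\in B$, on $H\cap S^\perp$. Add to them an orthonormal basis of this space scaled by $\rho$, and choose a basis of maximum volume from the whole collection. Let $J\subseteq B$ consist of the chosen indices. Every ample $\bar w_c$, $c\in B$, is then the sum of three terms: a combination of $(\bar w_j)_{j\in J}$ with coefficients in $[-1,1]$, a vector of $S$ of length at most $d+1$, and a vector of length at most $d\rho$.

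In (i), round the coefficients of the ample indices of $B\setminus J$ toward zero. Rewrite the removed fractional parts using the preceding decomposition and (ii). This gives a third fact.

(iii) Every $y\in F$ with $|y|\le d^6$ satisfies $y\approx\sum_{c\in I\cup B}\alpha_c\bar w_c$, where $|\alpha_c|\le\kappa_c/4$ and $\alpha_c$ is an integer for all ample $c\in B\setminus J$.

Let $A$ consist of $J$ and the ample indices of $I$. Let $G$ be spanned by $H\cap F^\perp$ and the scarce vectors $\bar w_c$, so that $\dim G=O(1)$. Fix an orthonormal basis of $G$ extending one of $H\cap F^\perp$.

The *matrix of the plan* has as columns this basis and the vectors $\bar w_c$, $c\in A$. They lie in $H$, and their number is at most $|I|+\dim H-\dim S+O(1)\le k+O(1)$. We define $W$ as the matrix of a uniformly random non-filler plan of the list.

**Step 5: Quotas for the slots.** Now let $f$ be given. By averaging over arithmetic progressions in $[0,1]$, there are a schedule of $V'$ with path $p'$, a target $y'$, and a starting time $s_0$ with
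$$\frac1N\sum_{0\le j<N/4}f_W(o_j)\ge\frac15\,T(V',f_W),\qquad o_j=p'(s_0+j/N)-y'.$$
We may assume $s_0=0$. Indeed, we can shift the schedule back by $s_0$ and never use the vectors with times at most $s_0$; this only changes the target.

Under the same schedule, the unprojected exceptional vectors have path $p'(s)+\phi(g(s))$, where $g(s)\in F$ and $g(0)=0$. *Slot* $j$ is the interval $(j/N,(j+1)/N]$, for $0\le j<N/4$. It contains the times of at most $2d^2$ exceptional vectors. So the increment $g_j$ of $g$ over the slot has length at most $3d^2$.

Assign consecutive plans of the cyclic list to the slots, starting at a uniformly random place. If slot $j$ has the plan $(X,U)$, give each of its two halves the *quota*
$$a_{jc}=\frac{X_c+U_c+2n_c}{8N}-\frac12\,t_c(g_j)\,n_c$$
of vectors of type $c$. By (4) and Step 3, we have $a_{jc}\ge(X_c+U_c)/(8N)$ and $\sum_ca_{jc}=O(n/N)$, and all quotas of type $c$ together amount to at most $\frac34n_c$. Moreover,
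$$2\sum_ca_{jc}w_c=\frac bN+\frac{\sum X_cw_c-b}{4N}-\phi(g_j).\tag{5}$$

We round the quotas to integers, in the order of time, by Lemma 2.2(a). To a quota of type $c$ we attach the vector $(\bar w_c,\,(w_c-\bar w_c)/\rho,\,e_c,\,1)$, where $e_c$ is a standard basis vector of $\mathbb R^m$.

With probability $1-o(1)$, all coordinates of all accumulated errors are at most $d$ in absolute value, since there are only $e^{O(d\log d)}$ of them. In that event no type is overdrawn, and every slot gets $O(n/N)$ vectors. Also, the accumulated error in the sum of the $w_c$ is always a negligible vector plus a vector of $H$ of length at most $d^{3/2}$.

Call a slot *active* if its plan is not the filler and the error accumulated by the end of its first half has a component of length $O(1)$ in $H\cap F^\perp$. Given the assignment of plans, the second condition holds with probability at least $3/4$. Let $W_j$ be the matrix of the plan of slot $j$. We can thus fix an assignment, and a rounding in the above event, with
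$$\frac1N\sum_{j\text{ active}}f_{W_j}(o_j)=\Omega\big(T(V',f_W)\big).\tag{6}$$

The *base state* of slot $j$ consists of the exceptional vectors with times at most $j/N$, and of all rounded quotas up to and including the first half of the slot. Let $\bar s_j$ be the midpoint of the slot. When we sum (5), the terms $-\phi(g_i)$ with $i<j$ cancel $\phi(g(j/N))$. So for an active slot, the sum of the base state is
$$\approx\ \bar s_j\sum_iv_i+p'(j/N)+\varepsilon_j,\tag{7}$$
where $\varepsilon_j\in H$, $|\varepsilon_j|\le2d^2$, and $\operatorname{dist}(\varepsilon_j,F)=O(1)$.

**Step 6: A common target.** For an active slot we choose three independent random objects.

- A point $y_0$ uniform in the cube $[-d^5,d^5]^k$ of $F$, in a fixed orthonormal basis.
- A vector $\lambda\in[-1,1]^A$ that is uniform modulo $\mathbb Z^A$ and satisfies $\operatorname{dist}(\sum\lambda_c\bar w_c,F)=O(1)$. To get it, take a uniform point of $[0,1)^A$ and subtract a suitable rounding. One exists by Lemma 2.2(a), because $\dim(H\cap F^\perp)=O(1)$.
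- A point $\zeta$ uniform in the cube $[-C_2,C_2]^{\dim G}$ of $G$, where the constant $C_2$ exceeds the number of scarce indices by at least $1$.

Let
$$Y_j=\varepsilon_j+y_0+\sum_{c\in A}\lambda_c\bar w_c+\zeta .$$
Its density on $H$ is at most $(2d^5)^{-k}$. It lies in a box
$$D=[-d^5-d^3,\,d^5+d^3]^k\times[-C_3,C_3]^{\dim H-k},$$
where $C_3$ is a constant. This box does not depend on $j$ and has volume $O((2d^5)^k)$.

Hence the uniform distribution on $D$ is a mixture in which the distribution of $Y_j$ has weight $\Omega(1)$. We draw one uniform point $Y\in D$. Then, for each active slot, we draw the data of this mixture conditionally on $Y$. In this way, every active slot *succeeds* with probability $\Omega(1)$. Given success, $Y=Y_j$ and $(y_0,\lambda,\zeta)$ has the distribution above. Our target is $y'+Y$.

**Step 7: The schedule.** Consider a successful slot, and let $\alpha_c$ be the coefficients of $y_0$ from (iii). For $s$ in the *window* $|s-\bar s_j|\le1/(32N)$, put
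$$\alpha_c(s)=\alpha_c+(s-\bar s_j)X_c\quad(c\in I),\qquad\alpha_c(s)=\alpha_c\quad(c\in B).$$
Then $|\alpha_c(s)|\le\kappa_c/2$. For $c\in A$, let $h_c(s)$ be the integer nearest to $\alpha_c(s)+\lambda_c$. For the other indices, let $h_c(s)$ be $\alpha_c(s)$ rounded toward zero.

At time $s$, we let the used vectors be those of the base state, with the count of type $c$ changed by $h_c(s)$ for each $c\in I\cup B$. The functions $h_c$ are nondecreasing and satisfy $|h_c|\le\kappa_c$. So the total change for a type is at most $\lfloor a_{jc}\rfloor$ in absolute value, and the counts stay within the quotas of the slot.

The vectors needed to reach the first state of the window are spread evenly over the part of the slot before the window. The rest of the quotas, and the exceptional vectors of the slot, are spread evenly after it. In all other slots we spread all of the slot's vectors evenly. Vectors assigned to no slot are never used. By (G1), an interval of length $\ell$ contains $O(n\ell+d)$ times, so this is a schedule.

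Let $p$ be its path. In the window, (G2) and (G3) give
$$\sum h_c(s)w_c\approx\sum h_c(s)\bar w_c,\qquad\sum\alpha_c(s)\bar w_c\approx y_0+(s-\bar s_j)b .$$
Also $|\sum v_i-b|\le n'\le d^{-38}N$. Together with (7), this yields
$$p(s)-y'-Y\approx o_j+\sum_{c\in A}\big(h_c(s)-\alpha_c(s)-\lambda_c\big)\bar w_c+\Big(\sum_{c\text{ scarce}}\big(h_c(s)-\alpha_c(s)\big)\bar w_c-\zeta\Big).$$

Fix $s$ and condition on success and on $y_0$. The coefficients in the sum over $A$ are independent and uniform in $[-\frac12,\frac12]$. The last bracket is independent of them, and it is uniform on a cube in $G$ of volume $O(1)$ containing $[-\frac12,\frac12]^{\dim G}$. The negligible errors, including the one from Step 1, have total length less than $d^{-3}$. Therefore, throughout the window of every active slot,
$$\mathbb E f^+(p(s)-y'-Y)=\Omega\big(f_{W_j}(o_j)\big).$$
Integrating over the windows and using (6), we obtain $T(V,f^+)=\Omega(T(V',f_W))$. ∎

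## 3 The Lower Bound

A zero-sum sequence is *irreducible* if no nonempty proper subsequence has sum zero. The first construction of [5] perturbs an irreducible sequence into a minimal one, at the price of doubling the dimension. For vectors with coordinate sum zero, one half of that perturbation suffices.

**Lemma 3.1.** *Let $w_1,\dots,w_t\in\{-1,0,1\}^d$, $t\ge2$, be an irreducible zero-sum sequence in which every vector has coordinate sum $0$. Then $\tau(d)\ge t$.*

**Proof.** Let $\mathbf 1=(1,\dots,1)$ and $v_i=(1-\frac1t)w_i+\frac1t\mathbf 1$. These vectors lie in the box, and so does their sum $\mathbf 1$.

If $2\le|S|<t$, then $\sum_{i\in S}w_i$ is a nonzero integer vector with coordinate sum $0$. So one of its coordinates is at least $1$. The same coordinate of $\sum_{i\in S}v_i$ is at least $1-\frac1t+\frac2t>1$. ∎

As in [1, 10], a long irreducible sequence comes from a matrix with a large determinant and a cyclic cokernel. We obtain one by erasing a cyclic diagonal of Paley's quadratic residue matrix [14].

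Let $p\ge5$ be a prime and let $\chi$ be the Legendre symbol modulo $p$. We identify the ring $R=\mathbb Z[x]/(x^p-1)$ with $\mathbb Z^p$, and put
$$g=\sum_{a=1}^{p-1}\chi(a)x^a,\qquad\alpha=g-x .$$
The coefficients of $\alpha$ lie in $\{-1,0,1\}$ and sum to $-1$.

**Proposition 3.2.** *The additive group $R/\alpha R$ is generated by $1$ and has finite order $q\ge e^{-2}p^{(p-1)/2}$.*

**Proof.** Let $\nu=1+x+\dots+x^{p-1}$. We have $\nu\alpha=-\nu$, and the standard Gauss sum identity reads $g^2=\chi(-1)(p-\nu)$. So modulo $\alpha$ we have $\nu=0$ and $x^2=g^2=\pm p$. Thus $x=(x^2)^{(p+1)/2}$ is congruent to an integer, and $1$ generates the quotient.

The order is the absolute value of the circulant determinant of $\alpha$. Let $\omega=e^{2\pi i/p}$ and $\gamma=g(\omega)$, so that $|\gamma|=\sqrt p$ and $g(\omega^a)=\chi(a)\gamma$. Since $\alpha(1)=-1$,
$$q=p^{(p-1)/2}\prod_{a=1}^{p-1}|1-z_a|,\qquad z_a=\chi(a)\omega^a/\gamma .$$
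Here $\sum z_a=1$, $\sum|z_a|^2<1$, and $|z_a|\le\frac12$. The bound follows from $\log|1-z|\ge-\operatorname{Re}z-|z|^2$, which holds for $|z|\le\frac12$. ∎

**Proof of Theorem 1.2.** Let $d=p+1$. We may assume $p\ge5$, since otherwise the bound is below $2$.

The vectors $x^j\alpha$, $0\le j<p$, are linearly independent, and $q=\sum m_jx^j\alpha$ for unique integers $m_j$. Take $q$ copies of the element $-1\in R$ and, for every $j$, take $|m_j|$ copies of $\operatorname{sgn}(m_j)x^j\alpha$. This sequence has sum zero.

If a zero-sum subsequence contains $q'$ copies of $-1$, then $q'\in\alpha R$, and so $q'$ is $0$ or $q$. By linear independence, the subsequence is then empty or the whole sequence. So the sequence is irreducible.

Each of its vectors has coordinate sum $\pm1$. We append one coordinate to make this sum $0$, which preserves all linear relations. Lemma 3.1 gives
$$\tau(d)\ge e^{-2}(d-1)^{d/2-1}\ge e^{-5/2}d^{d/2-1}\ge\tfrac1{13}\,d^{d/2-1}.$$

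Appending zero coordinates shows that $\tau$ is nondecreasing. By Baker, Harman, and Pintz [2], for every large $d$ there is a prime $p<d$ with $d-p=O(d^{0.525})$. This gives the bound for general $d$. ∎

Corollary 1.3 follows at once from the two theorems.

## 4 Conclusion

We have not determined the polynomial factor in $\tau(d)$. The constant $C$ in Theorem 1.1 is large, because each of the $O(\log d)$ applications of Proposition 2.5 loses a constant factor. A natural candidate for the true order is $d^{(d+1)/2}$, the order of Hadamard's bound for $d+1$ vectors of the form $(v,1)$ with $v$ in the box.

Our lower bound matches the upper bound up to a polynomial factor when $d$ is within a bounded distance of a prime. For other $d$, the two bounds may differ by a factor $d^{O(d^{0.525})}$. It would be interesting to extend the construction to arbitrary Hadamard matrices.
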